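\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbh}{\mathbb H}
\newcommand{\calA}{\mathcal A}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\def\d{\mathrm{d}}

\title[Global existence and escape to infinity]{Global existence and escape to infinity for aggregation-diffusion equations on Cartan-Hadamard manifolds of unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when nonlocal attraction keeps linear diffusion from carrying mass to infinity in finite time. The setting is a Cartan-Hadamard manifold whose curvature at distance $\theta$ from a pole is bounded below by a multiple of $-c(\theta)$, and a convex attractive potential $h$ with Legendre transform $\Phi$. Under growth and regularity assumptions on $c$ and $h$, and in dimensions $n\geq3$, solutions are global on all such manifolds if and only if $\int^\infty \theta\,\d\theta/\Phi(\sqrt{c(\theta)})=\infty$. For $c=\theta^k$ and $h=\theta^p$ with $p>2$, the condition reads $k\leq 4-4/p$. Attraction therefore raises the critical growth of the curvature from quadratic up to quartic, and no further. When a solution is not global, all of its mass reaches infinity at the same instant. We also prove uniqueness and the mean-field limit.
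\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the aggregation-diffusion equation
\begin{equation}\label{eqn:model}
\partial_t\rho-\dv(\rho\,\nabla W*\rho)=\Delta\rho,\qquad W*\rho(x)=\int_M W(x,y)\rho(y)\,\d y,
\end{equation}
where $\rho$ is a probability density on a Cartan-Hadamard manifold $M$, and $W(x,y)=h(d(x,y))$ is an attractive potential. The equation describes a large number of Brownian particles that attract each other. Formally, it is the Wasserstein gradient flow \cite{AGS} of the free energy
\begin{equation}\label{eqn:energy}
E[\rho]=\int_M\rho\log\rho\,\d x+\frac12\iint_{M\times M}h(d(x,y))\rho(x)\rho(y)\,\d x\,\d y .
\end{equation}
For the Euclidean theory and its applications see the survey \cite{CCY}.

If the curvature tends to $-\infty$ quickly, the heat equation loses mass to infinity. Suppose that $\Ric\geq-(n-1)c(\theta)$ at distance $\theta$ from a pole. By the work of Ichihara, Varopoulos and Hsu \cite{Ich,Var,Hsu}, the heat equation conserves mass provided
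\begin{equation}\label{eqn:classical}
\int^\infty\frac{\d\theta}{\sqrt{c(\theta)}}=\infty,
\end{equation}
and rotationally symmetric examples show that this condition is sharp \cite[Section 15]{Gri}. So, without attraction, the critical growth of the curvature is quadratic.

Fetecau and Park \cite{FP1,FP2} asked how strong the attraction has to be in order to contain the diffusion, and studied the question variationally. In \cite{FP2} they allow unbounded curvature. They obtain minimizers of $E$ among densities with a prescribed centre of mass when $h$ dominates a convex function that grows faster than $\theta\sqrt{c(\theta)}$, and they leave aside the well-posedness of \eqref{eqn:model}. Energies with nonlinear diffusion are treated in \cite{CFP1,CFP2}. On the dynamical side, Arnaudon and Del Moral \cite{ADM} and Junn\'e \cite{Jun} study the equation and its particle approximation under a constant lower bound on the Ricci curvature. Chae, Cho, Jang and Yang \cite{CCJY} admit some manifolds with $\inf\Ric=-\infty$, for Lipschitz forces and an external confining potential. They assume that the Laplacian of the distance is bounded above at infinity. In all three of these works the heat equation already conserves mass.

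Here we answer the question of \cite{FP2} for the evolution equation, on manifolds where the heat equation may lose mass. We take $h$ convex, at least quadratic, and with the growth required in \cite{FP2}. Let $\Phi$ be its Legendre transform. We show that the counterpart of \eqref{eqn:classical} is
\begin{equation}\label{eqn:test}
\int^\infty\frac{\theta\,\d\theta}{\Phi\big(\sqrt{c(\theta)}\big)}=\infty .
\end{equation}
If \eqref{eqn:test} holds, every solution of finite energy is global. If it fails and $n\geq3$, there is a manifold with this growth of the curvature on which every solution of low energy sends all of its mass to infinity in finite time. In particular, a potential that guarantees global existence can be found if and only if
\begin{equation}\label{eqn:quartic}
\int^\infty\frac{\theta\,\d\theta}{\sqrt{c(\theta)}}=\infty .
\end{equation}
This differs from what the variational theory suggests. Minimizers with a fixed centre of mass exist for any growth of the curvature once the attraction is strong enough. Yet when \eqref{eqn:quartic} fails, the solution that starts at such a minimizer can disappear in finite time, however strong the attraction is (Remark \ref{rmk:FP}).

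The reason is that attraction holds the particles together but does not hold them in place. A cluster of radius $\ell$ at distance $R$ from the pole can gain entropy of order $\ell\sqrt{c(R)}$, at a cost of order $h(\ell)$. Its energy can thus be as low as about $-F(R)$, where $F(R)=\Phi(\sqrt{c(R)})$, and it may slide outwards at speed $F(R)/R$. We prove that no solution travels faster, by a crossing time argument which is a nonlinear analogue of those behind Grigor'yan's volume test \cite{Gri,HQ}. We prove that this speed is attained, by a lower bound on the energy dissipation on a warped product of the type introduced by Bishop and O'Neill \cite{BO}. Uniqueness and the mean-field limit use the coupling method of Sznitman \cite{Szn}, its version for convex potentials \cite{Mal}, and the truncation by exponential moments of \cite{BCC}. Like \eqref{eqn:classical}, condition \eqref{eqn:test} is necessary for a class of manifolds and not for each of its members. We do not know whether it is necessary when $n=2$.

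Section \ref{sect:prelim} contains the assumptions, a lower bound for the energy, and the notion of solution. In Section \ref{sect:nonexist} we construct the manifolds on which mass escapes (Theorem \ref{thm:escape}). In Section \ref{sect:exist} we prove global existence (Theorem \ref{thm:exist}) and deduce the criteria \eqref{eqn:test} and \eqref{eqn:quartic}. Section \ref{sect:unique} treats uniqueness and the mean-field limit (Theorem \ref{thm:unique}). Local solutions are constructed in Appendix \ref{app:local}.

\section{Assumptions and background}\label{sect:prelim}

\subsection{Assumptions and notations}
We fix a pole $o\in M$ and write $\theta_x=d(o,x)$. The standing assumptions are the following.
\smallskip

\noindent(\textbf{C}) The function $c:[0,\infty)\to(0,\infty)$ is continuous and non-decreasing, and $c(2\theta)/c(\theta)$ is bounded. We set $\kappa=\sqrt c$.
\smallskip

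\noindent(\textbf{M}) $M$ is a Cartan-Hadamard manifold of dimension $n\geq2$, with $\Ric_x\geq-(n-1)c(\theta_x)$ for all $x\in M$.
\smallskip

\noindent(\textbf{W}) $W(x,y)=h(d(x,y))$, where $h\in C^2([0,\infty))$ is convex, $h(\theta)/\theta^2$ is positive and non-decreasing on $(0,\infty)$, and
\begin{equation}\label{eqn:growth}
\lim_{\theta\to\infty}\frac{h(\theta)}{\theta\kappa(\theta)}=\infty .
\end{equation}

Condition \eqref{eqn:growth} is the one in \cite[Theorem 5.1]{FP2}. No upper bound on $h$ is imposed. Note that $h(0)=h'(0)=0$, so $W$ is $C^2$ on $M\times M$. It is also convex there, because $d$ is. By (\textbf C) and \eqref{eqn:growth},
\begin{equation}\label{eqn:small-o}
\theta\kappa(\theta)=o(h(a\theta))\quad\text{as }\theta\to\infty,\qquad\text{for every }a>0 .
\end{equation}

Define
\[
\Phi(a)=\sup_{\ell\geq0}\,(a\ell-h(\ell)),\qquad F(R)=\Phi(\kappa(R)),\qquad G(R)=\int_0^R\frac{r\,\d r}{F(r)},
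\]
so that \eqref{eqn:test} means $G(\infty)=\infty$. The function $\Phi$ is convex, positive on $(0,\infty)$ and superlinear, with $\Phi(0)=0$. Since $h(b\ell)\geq b^2h(\ell)$ for $b\geq1$, we have
\begin{equation}\label{eqn:Phi}
b\,\Phi(a)\leq\Phi(ba)\leq b^2\Phi(a),\qquad b\geq1 .
\end{equation}
Hence $F$ is positive and non-decreasing, $F(2R)\leq CF(R)$, and $G(2R)\leq4G(R)$. Multiplying $c$ by a constant preserves (\textbf C) and (\textbf W), and changes $F$ and $G$ by bounded factors.

We omit $\d x$ and $\d y$ in integrals when no confusion can arise, and we abbreviate $\rho(x)\rho(y)$ to $\rho\rho$. For a probability density $\rho$ set
\[
U=W*\rho,\qquad I[\rho]=\iint h(d)\,\rho\rho,\qquad m[\rho]=\int\theta_x\,\rho .
\]
The \emph{admissible} densities are those with $I[\rho]<\infty$ and $\rho\log\rho\in L^1(M)$. They form the set $\calA$. For $\rho\in\calA$, the inequality $h(\theta_x/2)\leq h(d(x,z))+h(\theta_z)$, used at a point $z$ where $U$ is finite, shows that $m[\rho]<\infty$. At least half of the mass lies in $\{\theta\leq2m[\rho]\}$, so this set contains a point $z$ with $U(z)\leq2I[\rho]$. Therefore
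\begin{equation}\label{eqn:moment}
\int h(\theta_x/2)\,\rho\leq2I[\rho]+h(2m[\rho]).
\end{equation}

\subsection{Bounds on the energy}
We use two standard comparison results \cite{Cha}. Suppose that $\Ric\geq-(n-1)a^2$ on the ball $B_\ell(z)$. Then at distance $\ell$ from $z$, the volume density in polar coordinates about $z$ is at most $(\sinh(a\ell)/a)^{n-1}\leq e^{(n-1)(1+a)\ell}$, and $\Delta d(z,\cdot)\leq(n-1)(1/\ell+a)$.

The next lemma has no constraint on the centre of mass. It says that the energy is controlled by the location of any fixed fraction of the mass.

\begin{lemma}\label{lem:energy}
Let $u:M\to[0,\infty)$ be a $1$-Lipschitz function such that $\Ric_x\geq-(n-1)c(u(x))$, for instance $u(x)=\theta_x$. For each $\delta\in(0,1]$ there is a constant $C_\delta$ such that, if $\rho\in\calA$, $R\geq0$ and $\rho(\{u\leq R\})\geq\delta$, then
\[
E[\rho]\geq\tfrac14I[\rho]-C_\delta F(R).
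\]
\end{lemma}

\begin{proof}
There is a point $z$ with $u(z)\leq R$ and $U(z)\leq I[\rho]/\delta$. By Jensen's inequality and volume comparison,
\begin{align*}
E[\rho]-\tfrac14I[\rho]&\geq\int\rho\log\rho+\frac\delta4\int h(d(z,x))\rho\geq-\log\int_Me^{-\delta h(d(z,x))/4}\,\d x\\
&\geq-\log\Big(|\mathbb S^{n-1}|\int_0^\infty e^{(n-1)(1+\kappa(R+\ell))\ell-\delta h(\ell)/4}\,\d\ell\Big).
\end{align*}
By (\textbf C), there is a constant $A$ with $1+(n-1)(1+\kappa(R+\ell))\leq A\kappa(R)+A\kappa(\ell)$. Moreover,
\[
A\kappa(R)\ell\leq\frac\delta8h(\ell)+\frac\delta8\Phi\Big(\frac{8A\kappa(R)}\delta\Big),\qquad A\kappa(\ell)\ell\leq\frac\delta8h(\ell)+C,
\]
by the definition of $\Phi$ and by \eqref{eqn:growth}. In view of \eqref{eqn:Phi} and $F\geq F(0)>0$, the exponent in the last integral is at most $CF(R)-\ell$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $\rho_k\in\calA$ converge weakly to a probability measure $\rho$, with $E[\rho_k]$ and $m[\rho_k]$ bounded above. Then $\rho\in\calA$ and $E[\rho]\leq\liminf_kE[\rho_k]$.
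\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy} and \eqref{eqn:moment}, $I[\rho_k]$ and $\int h(\theta_x/2)\rho_k$ are bounded. Let $V=(n-1)\theta\kappa(\theta)+n\theta$. Then $e^{-V}$ is integrable on $M$, and $\int V\rho_k\to\int V\d\rho<\infty$ by \eqref{eqn:small-o}. It remains to recall that $I$ and the relative entropy with respect to $e^{-V}\d x$ are weakly lower semi-continuous.
\end{proof}

\subsection{Solutions}
We say that $\rho\in\calA$ \emph{has velocity} $v$ if $\iint h'(d)\rho\rho<\infty$, $\rho\in W^{1,1}(M)$, and
\[
\rho v=-\nabla\rho-\rho\nabla U,\qquad D[\rho]:=\int|v|^2\rho<\infty .
\]
Here $\nabla U$ stands for $\int\nabla_xW(x,y)\rho(y)\,\d y$.

For a vector field $Y$ and $x\neq y$, let $\gamma$ be the unit-speed geodesic from $x$ to $y$. The rate at which $Y$ changes the distance is
\begin{equation}\label{eqn:delta}
\delta_Y(x,y)=\langle Y(x),\nabla_xd\rangle+\langle Y(y),\nabla_yd\rangle=\int_0^{d(x,y)}\langle\nabla_{\gamma'}Y,\gamma'\rangle\,\d r .
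\end{equation}
Suppose that $\rho$ has velocity $v$, and that $Y$ is bounded and locally Lipschitz with $\rho\dv Y\in L^1(M)$. Integrating by parts, with a cutoff at infinity, we get
\begin{equation}\label{eqn:virial}
\int\langle v,Y\rangle\rho=\int\rho\dv Y-\frac12\iint h'(d)\,\delta_Y\,\rho\rho .
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{eqn:model} on $[0,T)$ is a weakly continuous curve $t\mapsto\rho_t\in\calA$ such that $\rho_t$ has a velocity $v_t$ for almost every $t$, $\partial_t\rho+\dv(\rho v)=0$ in the sense of distributions, and
\begin{equation}\label{eqn:EI}
E[\rho_t]+\int_0^tD[\rho_\tau]\,\d\tau\leq E[\rho_0],\qquad0\leq t<T .
\end{equation}
It is \emph{maximal} if it has no extension to a longer interval, and \emph{global} if $T=\infty$.
\end{definition}

Conservation of mass is thus part of the definition. We write $m(t)=m[\rho_t]$. Since first moments are finite, the continuity equation can be tested with any Lipschitz function on $M$. Testing with $\theta_x$ gives
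\begin{equation}\label{eqn:speed}
|m(t_2)-m(t_1)|^2\leq(t_2-t_1)\int_{t_1}^{t_2}D[\rho_t]\,\d t,\qquad t_1<t_2 .
\end{equation}

\section{Nonexistence of global solutions}\label{sect:nonexist}

The main result of this section is stated next. The manifold depends only on $c$ and $n$, and no symmetry is required of the solutions.

\begin{theorem}[Escape to infinity]\label{thm:escape}
Let $n\geq3$, let $c$ satisfy {\rm(\textbf C)}, and assume that $c(\theta)/\theta^2$ is non-decreasing on $[1,\infty)$. There are a constant $b$ and an $n$-dimensional Cartan-Hadamard manifold $M_c$, with sectional curvatures $-bc(\theta_x)\leq\mathcal K\leq0$, such that the following holds for every $h$ satisfying {\rm(\textbf W)}.

The energy is unbounded below on $\calA$. There are constants $E_*$ and $C$ such that every solution on $[0,T)$ with $E[\rho_0]<E_*$ satisfies
\begin{equation}\label{eqn:lower-rate}
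t\leq C\,G(m(t)),\qquad0\leq t<T .
\end{equation}
In particular, if \eqref{eqn:test} fails, then $T\leq CG(\infty)<\infty$.
\end{theorem}

We first construct $M_c$. Below, $f\asymp g$ means that $f/g$ lies between two positive constants. Choose a smooth function $w\geq0$ on $\bbr$, with $w=0$ on $(-\infty,0]$ and $w(s)\asymp1/(s^2\kappa(s))$ for $s\geq1$. Set
\[
\lambda(s)=\int_s^\infty(r-s)w(r)\,\d r .
\]
Since $\kappa(s)/s$ is non-decreasing for $s\geq1$ and $\kappa(2s)\leq C\kappa(s)$, the integral converges, and
\begin{equation}\label{eqn:lambda}
\lambda\asymp\frac1{\kappa(s)},\qquad-\frac{\lambda'}\lambda\asymp\frac1s,\qquad\frac{\lambda''}\lambda\asymp\frac1{s^2},\qquad\text{for }s\geq1 .
\end{equation}
The function $\lambda$ is smooth, positive, decreasing and convex on $\bbr$. On $(-\infty,1]$ the functions $1/\lambda$, $\lambda'$ and $\lambda''$ are bounded. Define
\[
M_c=\bbr\times\bbh^{n-1},\qquad g=\d s^2+\lambda(s)^2g_{\bbh},
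\]
where $g_\bbh$ has curvature $-1$, and take the pole at height $s=0$. This manifold is complete and simply connected. Each of its sectional curvatures is a convex combination of $-\lambda''/\lambda$ and $-(1+\lambda'^2)/\lambda^2$; see \cite{BO}. Hence
\begin{equation}\label{eqn:K}
-bc(s_+)\leq\mathcal K\leq0
\end{equation}
for some $b\geq1$, where $s_+=\max(s,0)\leq\theta$.

The \emph{median height} of a density $\rho$ on $M_c$ is the smallest $R$ such that $\rho(\{s\leq R\})=\frac12$. The key estimate is that a density at a large height must dissipate energy quickly.

\begin{proposition}\label{prop:diss}
There are $R_*\geq4$ and $a_0>0$ such that, if $\rho\in\calA$ has a velocity and has median height $R\geq R_*$, then
\[
D[\rho]\geq a_0\Big(\frac{F(R)}R\Big)^2 .
\]
\end{proposition}

\begin{proof}
Write $D=D[\rho]$. By \eqref{eqn:small-o} we may assume that $h(R/12)\geq R\kappa(R)$. Then
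\begin{equation}\label{eqn:Rlarge}
h'(R/12)>\kappa(R),\qquad F(R)\leq R\kappa(R)\leq h(R).
\end{equation}

\emph{Step 1: a vertical field.} Let $Y=\varphi(s)\partial_s$, with $\varphi(s)=2-\tanh(s/R)\in(1,3)$. If $X^\perp$ denotes the component of a vector $X$ orthogonal to $\partial_s$, then
\[
\langle\nabla_XY,X\rangle=\varphi'\langle X,\partial_s\rangle^2+\varphi\frac{\lambda'}\lambda|X^\perp|^2 .
\]
This is non-positive everywhere. By \eqref{eqn:lambda}, it is at most $-2a_1|X|^2/R$ in the slab $S=\{R/4\leq s\leq4R\}$, for some $a_1>0$ independent of $R$. Also, $\dv Y$ is bounded independently of $R$. Let $L(x,y)$ be the length of the part of the geodesic from $x$ to $y$ that lies in $S$. From \eqref{eqn:delta} and \eqref{eqn:virial},
\begin{equation}\label{eqn:step1}
3\sqrt D\geq\frac{a_1}RJ-C,\qquad\text{where }J=\iint h'(d)\,L\,\rho\rho .
\end{equation}
We now estimate $J$, distinguishing two cases according to the mass of $S'=\{R/2\leq s\leq2R\}$.

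\emph{Step 2: the case $\rho(S')<\frac14$.} Each of the sets $\{s<R/2\}$ and $\{s>2R\}$ then has mass at least $\frac14$. If $x$ lies in the first and $y$ in the second, then $d\geq L\geq R$. By \eqref{eqn:Rlarge},
\[
J\geq\tfrac1{16}Rh'(R)\geq\tfrac1{16}h(R)\geq\tfrac1{16}F(R).
\]

\emph{Step 3: the case $\rho(S')\geq\frac14$.} Let $\beta$ be a Busemann function on $\bbh^{n-1}$, so that $|\nabla_\bbh\beta|_{g_\bbh}=1$ and $\Delta_\bbh\beta=n-2$. Let $\chi:\bbr\to[0,1]$ be smooth, equal to $1$ on $[R/2,2R]$, and supported in $[R/3,3R]$. The horizontal field $Z=\chi(s)\lambda(s)^{-1}\nabla_\bbh\beta$ satisfies
\[
|Z|=\chi(s),\qquad\dv Z=(n-2)\frac{\chi(s)}{\lambda(s)} .
\]
As $n\geq3$, \eqref{eqn:lambda} gives $\dv Z\geq16a$ on $S'$, where $a=a_2\kappa(R)$ and $a_2\in(0,1]$ does not depend on $R$. Since $|\delta_Z(x,y)|\leq\chi(s_x)+\chi(s_y)$, identity \eqref{eqn:virial} yields
\[
4a\leq\sqrt D+\iint\chi(s_x)h'(d)\,\rho\rho .
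\]
If $\sqrt D\geq2a$, then $\sqrt D\geq2a_2F(R)/R$ by \eqref{eqn:Rlarge}, and we are done.

Otherwise the double integral is at least $2a$. Choose $\ell$ with $h'(\ell)=a$. Then $\ell\leq R/12$ by \eqref{eqn:Rlarge}. The pairs with $d<\ell$ contribute at most $a$ to the double integral, so those with $d\geq\ell$ contribute at least $a$. If $d\geq\ell$ and $\chi(s_x)>0$, then $L\geq\ell$, because $B_{R/12}(x)\subset S$. Using \eqref{eqn:Phi}, we obtain
\[
J\geq a\ell\geq a\ell-h(\ell)=\Phi(a)\geq a_2^2F(R).
\]

\emph{Step 4.} Inserting either lower bound for $J$ in \eqref{eqn:step1}, we get $\sqrt D\geq a_3F(R)/R-C$ with $a_3>0$. Finally, $F(R)/R\geq\Phi(\kappa(1)R)/R\to\infty$, so the constant $C$ is absorbed once $R_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Let $z=(s_0,p)$ and $\lambda_0=\lambda(s_0)$. The ball $B_1(z)$ contains $(s_0-\frac12,s_0)\times B^\bbh_{1/(2\lambda_0)}(p)$, so
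\[
|B_1(z)|\geq\tfrac12\lambda_0^{n-1}\big|B^\bbh_{1/(2\lambda_0)}(p)\big| .
\]
This tends to infinity as $s_0\to\infty$, because $\lambda_0\to0$ and balls in $\bbh^{n-1}$ grow exponentially. The uniform density on $B_1(z)$ has energy at most $-\log|B_1(z)|+h(2)/2$. Thus $E$ is unbounded below.

Now take a solution, and let $R(t)$ be the median height of $\rho_t$. By \eqref{eqn:K}, Lemma \ref{lem:energy} applies with $u=s_+$ and with $bc$ in place of $c$. Together with \eqref{eqn:EI}, it gives a constant $C_1$ such that
\[
y(t):=-E[\rho_0]+\int_0^tD[\rho_\tau]\,\d\tau\leq-E[\rho_t]\leq C_1F(R(t)_+).
\]
Set $R_j=2^jR_*$ and $E_*=-C_1F(R_*)$. Whenever $y(t)>C_1F(R_j)$, we have $R(t)>R_j$. By \eqref{eqn:Phi}, $F(R)/R$ is non-decreasing for $R\geq1$. Proposition \ref{prop:diss} therefore gives $y'(t)\geq a_0F(R_j)^2/R_j^2$ for almost all such $t$. It follows that the time interval on which $C_1F(R_j)<y\leq C_1F(R_{j+1})$ has length at most
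\[
\frac{C_1F(R_{j+1})R_j^2}{a_0F(R_j)^2}\leq C\frac{R_j^2}{F(R_j)}\leq C\big(G(R_j)-G(R_j/2)\big).
\]

Assume $E[\rho_0]<E_*$. Given $t$, choose $j\geq0$ with $C_1F(R_j)<y(t)\leq C_1F(R_{j+1})$. Adding the lengths of the first $j+1$ intervals, we find $t\leq CG(R_j)$. Since $R_j<R(t)\leq2m(t)$ and $G(2m)\leq4G(m)$, this proves \eqref{eqn:lower-rate}.
\end{proof}

\begin{remark}\label{rmk:FP}
Take a density on $M_c$ with energy below $E_*$, and let $o'$ be its centre of mass. By (\textbf C) and (\textbf W), the hypotheses of \cite[Theorem 5.1]{FP2} hold with pole $o'$. The minimizer with centre of mass $o'$ provided by that theorem also has energy below $E_*$. By \eqref{eqn:lower-rate}, it is not a steady state. If \eqref{eqn:test} fails, no solution starting from it is global.
\end{remark}

\section{Existence of global solutions}\label{sect:exist}

We return to an arbitrary manifold satisfying (\textbf M).

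\begin{theorem}[Global existence]\label{thm:exist}
Assume {\rm(\textbf C)}, {\rm(\textbf M)} and {\rm(\textbf W)}. Every $\rho_0\in\calA$ is the initial value of a maximal solution. Any maximal solution, defined on $[0,T)$, has the following properties.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $G(m(t))\leq C(1+t)$ for all $t<T$.
\item[(ii)] If $T<\infty$, then as $t\uparrow T$ we have $E[\rho_t]\to-\infty$, and $\rho_t(K)\to0$ for every compact set $K\subset M$.
\item[(iii)] If \eqref{eqn:test} holds, then $T=\infty$.
\end{enumerate}
\end{theorem}

The proof rests on two preparatory results.

\begin{lemma}[Crossing times]\label{lem:cross}
Let $t\mapsto\rho_t\in\calA$ satisfy \eqref{eqn:EI} and \eqref{eqn:speed}, with $E[\rho_0]\leq E_0$. There is $a>0$, depending only on $E_0$, $n$, $c$ and $h$, such that if $t_1<t_2$, $m(t_1)\leq R$ and $m(t_2)=2R$, then
\[
t_2-t_1\geq a\,\frac{R^2}{F(R)} .
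\]
\end{lemma}

\begin{proof}
At time $t_2$ at least half of the mass lies in $\{\theta\leq4R\}$. By \eqref{eqn:speed}, \eqref{eqn:EI} and Lemma \ref{lem:energy},
\[
R^2\leq(t_2-t_1)\big(E_0+C_{1/2}F(4R)\big)\leq C(t_2-t_1)F(R).\qedhere
\]
\end{proof}

\begin{proposition}[Local existence]\label{prop:local}
Every $\rho_0\in\calA$ is the initial value of a solution on some interval $[0,\tau)$ with $\tau>0$.
\end{proposition}

\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
A maximal solution exists by Proposition \ref{prop:local} and Zorn's lemma.

(i) Put $R_j=2^j(1+m(0))$. The claim is clear at times when $m(t)<R_0$. Suppose $R_j\leq m(t)<R_{j+1}$. As $m$ is continuous, Lemma \ref{lem:cross} gives
\[
t\geq a\sum_{i<j}\frac{R_i^2}{F(R_i)}\geq\frac{2a}3\big(G(R_j)-G(R_0)\big).
\]
Since $G(m(t))\leq4G(R_j)$, the claim follows.

(ii) Let $T<\infty$, and suppose that $\int_0^TD[\rho_t]\,\d t<\infty$. Then $m$ is bounded, and $\int\varphi\rho_t$ has a limit as $t\uparrow T$ for every Lipschitz function $\varphi$. So $\rho_t$ converges weakly to a probability measure $\rho_T$. By Lemma \ref{lem:lsc}, $\rho_T\in\calA$ and \eqref{eqn:EI} holds at $t=T$. Appending a local solution that starts at $\rho_T$ gives a solution on a longer interval, contrary to maximality.

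Hence $\int_0^TD[\rho_t]\,\d t=\infty$, and $E[\rho_t]\to-\infty$ by \eqref{eqn:EI}. For any fixed $R$ and $\delta$, Lemma \ref{lem:energy} then forces $\rho_t(\{\theta\leq R\})<\delta$ for all $t$ close to $T$.

(iii) If $T<\infty$, then $m(t)\to\infty$ by (ii), and so $G(\infty)\leq C(1+T)$ by (i).
\end{proof}

On $M_c$, part (i) and \eqref{eqn:lower-rate} match: a solution of low energy needs a time comparable to $G(R)$ to reach a large distance $R$. Combining Theorems \ref{thm:escape} and \ref{thm:exist} also gives the two criteria announced in the introduction.

\begin{corollary}[Necessary and sufficient conditions]\label{cor:iff}
Let $n\geq3$ and let $c$ be as in Theorem \ref{thm:escape}. Consider all $n$-dimensional Cartan-Hadamard manifolds whose Ricci curvature is bounded below by some constant multiple of $-c(\theta_x)$.
\begin{enumerate}
\item[(a)] Let $h$ satisfy {\rm(\textbf W)}. All maximal solutions on all these manifolds are global if and only if \eqref{eqn:test} holds.
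\item[(b)] There is an $h$ satisfying {\rm(\textbf W)} with this property if and only if \eqref{eqn:quartic} holds. If \eqref{eqn:quartic} fails, the single manifold $M_c$ carries non-global maximal solutions for every $h$ satisfying {\rm(\textbf W)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the two theorems, since \eqref{eqn:test} is unchanged when $c$ is multiplied by a constant. If \eqref{eqn:quartic} fails, then \eqref{eqn:test} fails for every $h$, because $\Phi(a)\geq a-h(1)$.

Suppose that \eqref{eqn:quartic} holds. Choose a non-decreasing function $\omega\geq1$ that tends to infinity so slowly that $\int^\infty\theta\,\d\theta/(\kappa\omega)=\infty$. The function
\[
h_0(\ell)=\sup_{\theta\geq0}\kappa(\theta)\big(\ell-\omega(\theta)\big)_+
\]
is finite and non-decreasing, and it vanishes on $[0,1]$. Take a smooth, convex, non-decreasing function $f\geq h_0+\kappa$, and set $h(\ell)=\ell^2f(\ell)$. Then $h$ satisfies (\textbf W) and $h\geq h_0$. Hence $F\leq\kappa\omega$, and \eqref{eqn:test} holds.
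\end{proof}

\begin{example}\label{ex:power}
Let $c(\theta)=\max(1,\theta)^k$ and $n\geq3$.
\begin{enumerate}
\item Power law: $h(\theta)=\theta^p$ with $p>2$. Here (\textbf W) means $k<2p-2$, and $F(R)\asymp R^q$ for $R\geq1$, with $q=kp/(2p-2)$. Solutions are global on all manifolds of the class if and only if
\[
k\leq4-\frac4p .
\]
Note that $2<4-4/p<2p-2$. When $k\geq2p-2$, the class still contains the counterexamples built for smaller exponents. For $2\leq k<4-4/p$, solutions of low energy on $M_c$ satisfy $m(t)\asymp t^{1/(2-q)}$ for large $t$. For $k=4-4/p$ they satisfy $\log m(t)\asymp t$.

\item Exponential growth: $h(\theta)=e^\theta-1-\theta$. Now $\Phi(a)\sim a\log a$, and the condition is $k\leq4$. No potential satisfying (\textbf W) suffices when $k>4$.
\end{enumerate}
\end{example}

\section{Uniqueness and the mean-field limit}\label{sect:unique}

Consider the system of $N$ particles
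\begin{equation}\label{eqn:particles}
\d X^i_t=\sqrt2\,\d B^i_t-\frac1N\sum_{j=1}^N\nabla_xW(X^i_t,X^j_t)\,\d t,\qquad i=1,\dots,N,
\end{equation}
driven by independent Brownian noises on $M$. The coefficients are locally Lipschitz, so the law of the system is uniquely determined up to its explosion time.

\begin{theorem}[Uniqueness and mean-field limit]\label{thm:unique}
Assume {\rm(\textbf C)}, {\rm(\textbf M)} and {\rm(\textbf W)}, and in addition that, as $\theta\to\infty$,
\begin{equation}\label{eqn:U}
c(\theta)=O(h(\theta)),\qquad\log\big(1+h''(a\theta)\big)=o(h(\theta))\quad\text{for every }a>0 .
\end{equation}
Let $\rho_0\in\calA$ satisfy $\int e^{h(\theta_x)}\rho_0<\infty$. Then the maximal solution $(\rho_t)_{0\leq t<T}$ is unique.

Moreover, let the $X^i_0$ be independent with law $\rho_0$, and fix $\tau<T$. As $N\to\infty$, the probability that \eqref{eqn:particles} explodes by time $\tau$ tends to zero, and the empirical measure of $X^1_\tau,\dots,X^N_\tau$ converges weakly to $\rho_\tau$ in probability.
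\end{theorem}

Since $4-4/p\leq p$, condition \eqref{eqn:U} holds in the whole range of global existence in Example \ref{ex:power}.

We begin with a Lyapunov estimate that applies to both densities and empirical measures. For $0<L\leq\infty$, define $\psi$ and $\psi_L$ by
\[
\psi(0)=\psi_L(0)=0,\qquad\psi'(\theta)=\theta e^{h(\theta/2)/4},\qquad\psi_L'(\theta)=\psi'(\min(\theta,L)).
\]
Composed with $\theta_x$, these are convex functions on $M$.

\begin{lemma}\label{lem:lyap}
For each $r>0$ there are constants $A$ and $C$ with the following property. If $L>A$, and $\mu$ is a probability measure with $\mu(\{\theta\leq r\})\geq\frac12$ for which the integrals below are defined and finite, then
\[
\int\Delta\psi_L\,\d\mu-\frac12\iint h'(d)\,\delta_{\nabla\psi_L}\,\d\mu\,\d\mu\leq C .
\]
\end{lemma}

\begin{proof}
By convexity, $\delta_{\nabla\psi_L}\geq0$ and $\langle\nabla\theta_x,\nabla_xd\rangle\geq(\theta_x-\theta_y)/d$. Let $\theta_y\leq r$ and $\theta_x\geq A$, with $A$ large. Then $d\geq\theta_x/2$ and
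\[
\delta_{\nabla\psi_L}(x,y)\geq\psi_L'(\theta_x)\frac{\theta_x-r}{\theta_x+r}-\psi'(r)\geq\frac12\psi_L'(\theta_x).
\]
Keeping only these pairs and their transposes, we get
\[
\frac12\iint h'(d)\,\delta_{\nabla\psi_L}\,\d\mu\,\d\mu\geq\frac14\int_{\theta\geq A}h'(\theta/2)\psi_L'(\theta)\,\d\mu .
\]
By Laplacian comparison and \eqref{eqn:small-o}, after enlarging $A$ we have
\[
\Delta\psi_L\leq\Big(\frac n\theta+(n-1)\kappa(\theta)+\frac18h'(\theta/2)\Big)\psi_L'\leq\frac14h'(\theta/2)\psi_L'\qquad\text{for }\theta\geq A .
\]
On $\{\theta\leq A\}$ the function $\Delta\psi_L=\Delta\psi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Take any solution on $[0,T)$ with initial value $\rho_0$. Fix $\tau<T$, and set $m_*=\max_{[0,\tau]}m$ and $r=2(m_*+1)$. We prove that the particles converge to this solution. Uniqueness follows, because the law of \eqref{eqn:particles} depends only on $\rho_0$.

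\emph{Step 1: moments.} Test the equation with $\psi_L$ for finite $L$, apply \eqref{eqn:virial} and Lemma \ref{lem:lyap}, and let $L\to\infty$. Since $\psi\leq Ce^h$, this gives $\sup_{t\leq\tau}\int\psi\rho_t<\infty$.

Let $H(\theta)=e^{h(\theta/4)/4}$, and note that $H\leq C(1+\psi)$. By \eqref{eqn:U}, for all $a,\eta>0$ the maxima of $h$, $h'$, $h''$ and $\kappa$ on $[0,a\theta]$ are $O(H(\theta)^\eta)$. We also have $0\leq\operatorname{Hess}_xd\leq(\Delta_xd)\,g$. Hence $U_t=W*\rho_t$ is $C^2$, and it is locally bounded together with its first two derivatives, uniformly for $t\leq\tau$. Moreover,
\begin{equation}\label{eqn:force}
\sup_{t\leq\tau}\iint h'(d)^2\rho_t\rho_t<\infty .
\end{equation}
Finally, $c(\theta)\leq C(1+h(\theta/4))$ by (\textbf C) and \eqref{eqn:U}. So there is $\varepsilon>0$ with
\begin{equation}\label{eqn:tail}
\theta^2c(\theta)e^{\varepsilon c(\theta)}\leq C(1+\psi(\theta)).
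\end{equation}

\emph{Step 2: the limiting process.} Let $\mathcal L_t=\Delta-\langle\nabla U_t,\nabla\,\cdot\,\rangle$. The function $U_t$ is convex, and $U_t(x)\geq\frac12h(\theta_x/2)$ for $\theta_x\geq2r$. Thus, by \eqref{eqn:small-o},
\[
\mathcal L_t(\theta^2/2)\leq n+(n-1)\theta\kappa(\theta)-U_t(x)+U_t(o)\leq C .
\]
Consequently the diffusion $\bar X$ with generator $\mathcal L_t$ and initial law $\rho_0$ does not explode on $[0,\tau]$, and $\mathbb P(\sup_{t\leq\tau}\theta(\bar X_t)\geq R)\leq C/R^2$.

We use the following uniqueness theorem \cite[Section 9.4]{BKRS}. Consider a linear Fokker-Planck equation on $\bbr^n$ with smooth positive definite diffusion matrix and locally bounded drift. If its generator satisfies $\mathcal L_tV\leq C(1+V)$ for some $C^2$ function $V\geq0$ tending to infinity, then it has at most one probability solution with a given initial value. Applied in normal coordinates at $o$, this shows that $\bar X_t$ has law $\rho_t$.

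\emph{Step 3: coupling.} Let $\bar X^1,\dots,\bar X^N$ be independent copies of $\bar X$. Start $X^i$ at $\bar X^i_0$, and drive it by the parallel transport of the noise of $\bar X^i$ along the geodesic joining the two points. On a Cartan-Hadamard manifold this transport and $d^2$ are smooth on $M\times M$. Let $\sigma$ be the first time at which $\frac1N\sum_i\theta(X^i_t)\geq m_*+1$.

Before $\sigma$, Lemma \ref{lem:lyap} applies with $L=\infty$ to the empirical measure. It says that the drift of $\frac1N\sum_i\psi(X^i_t)$ is at most $C$. So there is no explosion up to time $\sigma\wedge\tau$, and
\begin{equation}\label{eqn:particle-moment}
\mathbb E\,\frac1N\sum_i\psi(X^i_{t\wedge\sigma})\leq C,\qquad t\leq\tau .
\end{equation}

The drift of \eqref{eqn:particles} is minus the gradient of the convex function $\frac1{2N}\sum_{i,j}W(x_i,x_j)$ on $M^N$. The drift of $\bar X^i$ is given by the same expression evaluated at $(\bar X^1,\dots,\bar X^N)$, plus the error
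\[
\xi_i=\frac1N\sum_j\nabla_xW(\bar X^i,\bar X^j)-\nabla U_t(\bar X^i).
\]
By independence and \eqref{eqn:force}, $\mathbb E|\xi_i|^2\leq C/N$.

Put $d_i=d(X^i,\bar X^i)$ and $\theta_i=\max(\theta(X^i),\theta(\bar X^i))$. Under parallel coupling $d_i^2$ has no martingale part. If $\Ric\geq-(n-1)a^2$ along the connecting geodesic, the noise contributes at most $2(n-1)a^2d_i^2$ to its drift; see \cite{Ken,Cra} and \cite[Section 2]{CCJY}. Since balls are convex, we may take $a^2=c(\theta_i)$. The gradient terms contribute a non-positive amount to the drift of $\sum_id_i^2$, by convexity. Hence, for $t<\sigma$,
\[
\frac{\d}{\d t}\sum_id_i^2\leq\sum_i\Big(2(n-1)c(\theta_i)d_i^2+d_i^2+|\xi_i|^2\Big).
\]

Let $y_N(t)$ be the expectation of $\frac1N\sum_id_i^2$ at time $t\wedge\sigma$. Given $\Lambda\geq1$, split the first term according to whether $c(\theta_i)\leq\Lambda$ or not. Using $d_i\leq2\theta_i$, Step 1, \eqref{eqn:tail} and \eqref{eqn:particle-moment}, we obtain
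\[
y_N'\leq2n\Lambda\,y_N+Ce^{-\varepsilon\Lambda}+\frac CN,
\]
with $C$ independent of $\Lambda$ and $N$. Suppose that $y_N(t_1)\to0$ and $0\leq t_2-t_1\leq\varepsilon/(4n)$. Gr\"onwall's lemma gives $\limsup_Ny_N(t_2)\leq Ce^{-\varepsilon\Lambda/2}$ for every $\Lambda$, so $y_N(t_2)\to0$. Since $y_N(0)=0$, finitely many such steps give $y_N(\tau)\to0$.

\emph{Step 4: removing the stopping time.} By Step 2, $\sup_{t\leq\tau}\theta(\bar X_t)$ is integrable. The law of large numbers in $C([0,\tau])$ then shows that $\sup_{t\leq\tau}\frac1N\sum_i\theta(\bar X^i_t)\leq m_*+\frac12$ with probability tending to one. On this event, $\sigma\leq\tau$ forces $\frac1N\sum_id_i\geq\frac12$ at time $\sigma$. Therefore
\[
\mathbb P(\sigma\leq\tau)\leq4y_N(\tau)+o(1)\to0 .
\]
So the probability of explosion by time $\tau$ tends to zero, and $\frac1N\sum_id_i^2\to0$ in probability at time $\tau$. The empirical measure of the $\bar X^i_\tau$ converges to $\rho_\tau$, and the theorem follows.
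\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:local}}\label{app:local}

\emph{Approximation.} Let $B_k$ be the closed ball of radius $k$ about $o$. By truncating, smoothing and normalizing $\rho_0$, we find probability densities $\rho^k_0$, smooth and positive on $B_k$ and zero outside, such that
\[
\rho^k_0\to\rho_0\ \text{ in }L^1(M),\qquad E[\rho^k_0]\to E[\rho_0],\qquad m[\rho^k_0]\to m[\rho_0].
\]
Solve \eqref{eqn:model} on $B_k$ with this initial value and the no-flux boundary condition. Since $W\in C^2(B_k\times B_k)$, the drift is bounded in $C^1(B_k)$ uniformly over all probability densities on $B_k$. Linear parabolic theory \cite{LSU} and a fixed point argument therefore give a global solution $\rho^k$ of mass one. It is continuous and positive, and of class $W^{2,1}_q$ for positive times and all $q<\infty$. Write $v^k=-\nabla\log\rho^k-\nabla W*\rho^k$ and $D^k=\int_{B_k}|v^k|^2\rho^k$. With $D^k$ in place of $D$, integration by parts gives \eqref{eqn:EI}, with equality, and \eqref{eqn:speed}.

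\emph{Uniform bounds.} Let $R=\sup_km[\rho^k_0]$. By Lemma \ref{lem:cross}, there is $\tau>0$ such that $m[\rho^k_t]\leq2R$ for all $t\leq\tau$ and all $k$. Lemma \ref{lem:energy}, \eqref{eqn:EI} and \eqref{eqn:moment} then give
\begin{equation}\label{eqn:unif}
\sup_{t\leq\tau}\int h(\theta_x/2)\rho^k_t+\int_0^\tau D^k\,\d t\leq C .
\end{equation}
The field $Y=\nabla(\theta^2/2)$ points outwards on $\partial B_k$. It satisfies $\delta_Y\geq d$, because $\operatorname{Hess}(\theta^2/2)\geq g$. Hence
\[
\frac{\d}{\d t}\int\frac{\theta^2}2\rho^k=\int\langle v^k,Y\rangle\rho^k\leq\int\big(n+(n-1)\theta\kappa(\theta)\big)\rho^k-\frac12\iint d\,h'(d)\,\rho^k\rho^k .
\]
Both $\theta^2$ and $\theta\kappa(\theta)$ are at most $C(1+h(\theta/2))$. So \eqref{eqn:unif} implies
\begin{equation}\label{eqn:UI}
\int_0^\tau\!\!\iint d\,h'(d)\,\rho^k_t\rho^k_t\,\d t\leq C .
\end{equation}

\emph{Passage to the limit.} The measures $\rho^k_t$, $t\leq\tau$, are tight. By \eqref{eqn:unif}, $|\int\varphi(\rho^k_{t_2}-\rho^k_{t_1})|\leq C|t_2-t_1|^{1/2}$ for every $1$-Lipschitz function $\varphi$. Along a subsequence, $\rho^k_t$ therefore converges weakly for every $t\in[0,\tau]$, and the limit $\rho_t$ is weakly continuous in $t$. By Lemma \ref{lem:lsc}, $\rho_t\in\calA$ and $E[\rho_t]\leq\liminf_kE[\rho^k_t]$. By Fatou's lemma, \eqref{eqn:UI} holds for $\rho$, so $\iint h'(d)\rho_t\rho_t<\infty$ for almost every $t$.

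Fix $t\leq\tau$. For a smooth time-dependent vector field $Y$ with compact support in $(0,t)\times M$, set
\[
\Gamma(Y)=\int_0^t\Big(\int\rho\dv Y-\iint\langle Y(x),\nabla_xW(x,y)\rangle\rho\rho\Big),
\]
and define $\Gamma^k$ in the same way with $\rho^k$. By \eqref{eqn:UI}, the pairs with $d>L$ contribute $O(1/L)$, uniformly in $k$. Hence $\Gamma^k(Y)\to\Gamma(Y)$. For large $k$ we have $\Gamma^k(Y)=\int_0^t\!\int\langle v^k,Y\rangle\rho^k$, and so
\[
\Gamma(Y)^2\leq\Big(\liminf_{k\to\infty}\int_0^tD^k\Big)\int_0^t\!\!\int|Y|^2\rho .
\]
The Riesz representation theorem gives a field $v$ with
\[
\Gamma(Y)=\int_0^t\!\!\int\langle v,Y\rangle\rho,\qquad\int_0^t\!\!\int|v|^2\rho\leq\liminf_{k\to\infty}\int_0^tD^k .
\]
The first relation says that $\rho v=-\nabla\rho-\rho\nabla U$. Thus $\rho v$ does not depend on the choice of $t$, and $\rho$ has velocity $v$ at almost every time. The second relation and the lower semi-continuity of $E$ give \eqref{eqn:EI}. Finally, for $\varphi\in C_c^\infty((0,t)\times M)$ and large $k$ we have $\int_0^t\!\int\rho^k\partial_t\varphi+\Gamma^k(\nabla\varphi)=0$. Letting $k\to\infty$ gives the continuity equation. \qed

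\end{document}
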